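\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}

\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\eps}{\epsilon}

\title{Optimal Strategies for Robust Hamiltonicity\\ in the Semi-random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semi-random graph process, a player builds a graph on $n$ vertices at the rate of one edge per round. One end of each edge is uniformly random, and she picks the other. The optimal time for building a Hamilton cycle is unknown, but it is known to exceed the time needed for minimum degree 2.

We determine the optimal time as soon as any robustness is required of the cycle. Building a Hamilton-connected graph takes $(h_3+o(1))n$ rounds, where
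\[
h_3=\ln\big((\ln 2)^2+2(1+\ln 2)(1+\ln(1+\ln 2))\big)=1.7316\ldots
\]
More generally, for each fixed $s\ge 1$, a graph that stays Hamiltonian after the deletion of any $s$ vertices or edges can be built asymptotically as fast as a graph of minimum degree $s+2$. We also show that $r$ edge-disjoint Hamilton cycles take $(r+1/4+\eps_r+o(1))n$ rounds, where $\eps_r\to0$ as $r\to\infty$.
\end{abstract}

\section{Introduction}

The \textbf{semi-random graph process}, suggested by Michaeli and introduced in~\cite{process}, is a game played on the vertex set $[n]=\{1,\ldots,n\}$. The graph $G_0$ has no edges. In round $t$, a uniformly random vertex $u_t$ is drawn independently of the past. Having seen it, the player names a vertex $v_t$, and $G_t=G_{t-1}+u_tv_t$. A \textbf{strategy} is a rule, possibly randomized, for making these choices. For an increasing graph property $\mathcal A$, let
\[
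\tau_{\mathcal A}=\inf\big\{c:\ \text{some strategy gives } \pr(G_{\lfloor cn\rfloor}\in\mathcal A)\to1\big\},
\]
where loops and multiplicities of edges are disregarded.

This constant is known exactly for only a few properties. The basic one is having minimum degree at least $k$. It was proved in~\cite{process} that choosing $v_t$ of minimum degree is asymptotically optimal for this purpose. It takes $(h_k+o(1))n$ rounds, where the constants
\[
h_1=\ln2,\qquad h_2=\ln2+\ln(1+\ln2),\qquad h_3=1.7316\ldots,\qquad\ldots
\]
come from the differential equations of the min-degree process~\cite{KKRL,DE}. For $k\ge2$, the same number of rounds suffices for $k$-connectivity~\cite{process,GK}.

Hamiltonicity behaves differently. Gao, Kami\'nski, MacRury and Pra\l{}at~\cite{GKMP} showed that $\tau_{\tt HAM}>h_2$, so the minimum degree is not the bottleneck. Later work~\cite{FS,adaptive}, combined in~\cite{FGMPS}, gave
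\[
1.26575\le\tau_{\tt HAM}\le1.81696.
\]
MacRury and Surya~\cite{MS} proved that the threshold is sharp, by an argument that does not locate it.

\medskip

We show that the minimum degree is the bottleneck again for the classical strengthenings of Hamiltonicity. One definition covers several of them. Call a graph $G$ on $[n]$ \textbf{$s$-robust} if the following holds. Let $X$ be a set of vertices, $Y$ a set of edges, and $Q$ a set of pairs from $[n]\setminus X$ that form vertex-disjoint paths, with $|X|+|Y|+|Q|\le s$. Then $(G-X-Y)\cup Q$ has a Hamilton cycle containing $Q$. The pairs in $Q$ need not be edges of $G$. We denote this property by ${\tt ROB}_s$.

\begin{thm}\label{thm:robust}
For every integer $s\ge1$,
\[
\tau_{{\tt ROB}_s}=h_{s+2}.
\]
\end{thm}

A graph is \textbf{Hamilton-connected} if every two vertices are the ends of a Hamilton path. Each property in the next statement follows from $s$-robustness and forces minimum degree at least $s+2$.

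\begin{cor}\label{cor:classical}
For every $s\ge1$, we have $\tau_{\mathcal A}=h_{s+2}$ for each of the following properties~$\mathcal A$:
\begin{itemize}
\item[(a)] being Hamiltonian after the deletion of any set of at most $s$ vertices;
\item[(b)] being Hamiltonian after the deletion of any set of at most $s$ edges;
\item[(c)] being Hamilton-connected after the deletion of any set of at most $s-1$ vertices and edges.
\end{itemize}
In particular, the constant for Hamilton-connectedness is
\[
h_3=\ln\big((\ln 2)^2+2(1+\ln 2)(1+\ln(1+\ln 2))\big).
\]
\end{cor}

Our second theorem concerns the property ${\tt HAM}_r$ of having $r$ edge-disjoint Hamilton cycles. Strategies for regular spanning subgraphs were studied by Koerts~\cite{Koerts}, and the general embedding theorem of Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS} gives $\tau_{{\tt HAM}_r}/r\to1$. We show that the total number of wasted rounds stays of order $n$, and find the limiting constant.

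\begin{thm}\label{thm:packing}
We have
\[
\lim_{r\to\infty}\big(\tau_{{\tt HAM}_r}-r\big)=\frac14 .
\]
\end{thm}

As far as we know, no exact constant was previously available for any of the properties above. We do not determine $\tau_{\tt HAM}$ itself. For that constant, Theorem~\ref{thm:robust} gives only $\tau_{\tt HAM}\le h_3<1.7317$, which is below the bound of~\cite{FGMPS}.

The lower bound in Theorem~\ref{thm:robust} is the minimum degree bound of~\cite{process}. The upper bound occupies Section~\ref{sec:upper}, and Theorem~\ref{thm:packing} is proved in Section~\ref{sec:packing}. Unless stated otherwise, asymptotic notation is for $n\to\infty$ with all other parameters fixed. We write \textbf{a.a.s.}\ (asymptotically almost surely) for ``with probability $1-o(1)$''.

\section{Upper Bound}\label{sec:upper}

Let $k=s+2$. The player cannot afford to spend a linear number of rounds on anything but raising the minimum degree. So we have to show that the graph produced by greedy play is already $o(n)$ rounds away from being $s$-robust. For $k=3$ this graph has average degree below $3.47$.

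Subsection~\ref{sec:strategy} describes a version of greedy play with a lot of independence built in. Subsection~\ref{sec:overview} reduces the theorem to three lemmas, and Subsection~\ref{sec:notation} fixes the terminology. Two of the lemmas are proved in Subsections~\ref{sec:local} and~\ref{sec:cleanup}. The remaining one, which is the main step, takes Subsections~\ref{sec:preparation}--\ref{sec:forest}.

\subsection{Our Strategy}\label{sec:strategy}

We work in continuous time, where each vertex is presented at the points of its own Poisson process of rate 1. The player can simulate this by generating the arrival times herself, and by time $t$ a.a.s.\ $(t+o(1))n$ rounds have been played. As in~\cite{matchings}, the random end of an edge is a \textbf{square} and the chosen end is a \textbf{circle}. Both are called \textbf{half-edges}.

We first define the \textbf{history} of a single vertex. Its squares are the points of its Poisson process, and $\deg(t)$ is the number of its half-edges up to time $t$. Put $h_0=0$. Suppose that the history has been defined up to time $h_{j-1}$, with $\deg(h_{j-1})\ge j-1$. Let
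\[
y_j=\pr\big(\deg(h_{j-1})=j-1\big),\qquad L_j=\ln(1+y_j),\qquad h_j=h_{j-1}+L_j .
\]
The interval $(h_{j-1},h_j]$ is \textbf{phase $j$}. The vertex draws an independent \textbf{deadline} $\sigma_j$ from this phase, with density $e^{t-h_{j-1}}/y_j$. It gets a circle at time $\sigma_j$ if its degree is then still $j-1$. In particular, $\deg(h_j)\ge j$.

\begin{observation}\label{obs}
A history has the following properties.
\begin{itemize}
\item[(a)] Circles, like squares, have intensity $1$ at all times.
\item[(b)] Condition on $\deg(h_{j-1})=j-1$. For $0\le z\le L_j$, the first half-edge of phase $j$ is a circle at time $h_j-z$ with density $1/y_j$, and a square at that time with density $(e^z-1)/y_j$. The number of half-edges in phase $j$ is Poisson with mean $L_j$, conditioned on being positive.
\item[(c)] Adding a square to the Poisson process never creates a new circle.
\end{itemize}
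\end{observation}

\begin{proof}
In (b), the phase has no square before $h_j-z$ with probability $e^{z-L_j}$. At that time $\sigma_j$ has density $e^{L_j-z}/y_j$, and it comes later with probability $(e^{L_j}-e^{L_j-z})/y_j$. This gives the two densities. Their sum is the density of the first point of a Poisson process conditioned to meet the phase. Multiplying the first density by $y_j$ gives (a). Part (c) holds because, by induction on the phases, an extra square cannot decrease $\deg(t)$.
\end{proof}

By (a), the probabilities $p_i(t)=\pr(\deg(t)=i)$ satisfy
\[
p_i'=p_{i-1}-p_i+\mathbf 1_{i=j}-\mathbf 1_{i=j-1}\qquad\text{in phase $j$.}
\]
These are the equations of the min-degree process, so the $h_j$ are the constants from the introduction. We have $L_j\le\ln2$ for all $j$, and
\[
L_1=0.6931\ldots,\qquad L_2=0.5265\ldots,\qquad L_3=0.5119\ldots,\qquad h_3=1.73164\ldots
\]

The strategy is as follows. The player draws deadlines for all vertices, so that the $n$ histories are independent. She divides time into \textbf{slots} of length $\eta=n^{-1/4}$. At the end of each slot she lists, in uniformly random order, the circles that the histories prescribe in that slot. During the next slot she pairs each arriving square with the next circle on the list and adds the corresponding edge. Circles left over at the end of the slot are dropped. If a square finds the list empty, she adds an arbitrary edge and ignores it. Neither event alters the histories. Let $H_k$ be the multigraph formed by the pairs made up to time $h_k$.

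\subsection{Overview of the Proof}\label{sec:overview}

The first lemma says that $H_k$ has nearly the right degrees and few short cycles. Loops and double edges count as cycles.

\begin{lemma}\label{lem:basic}
Fix $k$ and $g$. A.a.s.\ the following hold.
\begin{itemize}
\item[(a)] All but $o(n)$ half-edges up to time $h_k$ are paired in $H_k$. Hence all but $o(n)$ vertices have degree at least $k$.
\item[(b)] Only $o(n)$ edges of $H_k$ lie on cycles of length at most $g$.
\item[(c)] $H_k$ has at most $kn$ edges and maximum degree at most $\ln n$.
\end{itemize}
\end{lemma}

Since $g$ is arbitrary, a.a.s.\ every family of vertex-disjoint cycles in $H_k$ has $o(n)$ members. A \textbf{linear forest} in a graph is a spanning subgraph whose components are paths, possibly single vertices.

\begin{lemma}\label{lem:forest}
A.a.s.\ $H_3$ has a linear forest with $n-o(n)$ edges.
\end{lemma}

\begin{lemma}\label{lem:cleanup}
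Let $s\ge1$ and $k=s+2$. Suppose that a.a.s.\ $H_k$ has a linear forest with $n-o(n)$ edges. Then a.a.s.\ the player can extend $H_k$ to an $s$-robust graph in $o(n)$ further rounds.
\end{lemma}

As $H_3\subseteq H_k$, the last two lemmas give Theorem~\ref{thm:robust}.

The plan of covering the graph by few paths and then merging them follows~\cite{3-out,GKMP}. There the first step is a union bound over the obstructions in the Tutte--Berge formula, which in~\cite{GKMP} leads to a high-dimensional optimization problem. For Lemma~\ref{lem:forest} we instead pass to the local limit of $H_3$ and use the cavity method, in the rigorous form developed by Bordenave, Lelarge and Salez~\cite{BLS,Lelarge,Salez}. It expresses the number of missing edges through a solution of a system of functional equations. We do not solve this system. We prove two inequalities that its solution must satisfy, and together they show that only $o(n)$ edges are missing.

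For Lemma~\ref{lem:cleanup}, we repair the damage done by $X$, $Y$ and $Q$ along short alternating paths. This moves all path ends into a small set fixed in advance, on which the player builds a structure that can join the paths however their ends are paired.

\subsection{Definitions and Notation}\label{sec:notation}

For a linear forest $F$, let $W(F)$ be the set of its vertices of degree at most 1. A path is \textbf{$F$-alternating} if exactly one of every two consecutive edges lies in $F$. We write $\Po(\lambda)$ for a Poisson variable with mean $\lambda$, $x_+$ for $\max\{x,0\}$, and $\ex[Z;\mathcal E]$ for $\ex[Z\mathbf 1_{\mathcal E}]$.

In the rest of this subsection, histories stop at time $h_k$. A \textbf{history with a square at $t$} is obtained by adding the point $t$ to the Poisson process before the circles are determined. For $t$ in phase $j$, a \textbf{history with a circle at $t$} is obtained by setting $\sigma_j=t$ and conditioning on the degree being $j-1$ just before $t$. The expectation of a sum over the squares of a history equals the integral over $t$ of the expected summand in a history with a square at $t$. This is the \textbf{Mecke formula}~\cite[Theorem~4.1]{LP}. By Observation~\ref{obs}(a), the same holds for circles.

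We now define a random tree $T_k$. Its root $o$ has an ordinary history. Each half-edge of a vertex, apart from the one leading to its parent, leads to a child. If this half-edge is a square at time $t$, then the child has an independent history with a circle at $t$, and that circle leads back to the parent. The same rule applies with squares and circles interchanged. All degrees in $T_k$ are at least $k$.

\subsection{Local Structure and Proof of Lemma~\ref{lem:basic}}\label{sec:local}

\begin{lemma}\label{lem:local}
For every fixed $R$, the ball of radius $R$ around a uniformly random vertex of $H_k$ converges in distribution to the ball of radius $R$ around the root of $T_k$.
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{lem:basic} and~\ref{lem:local}]
The number of half-edges of either kind in a slot has mean $\eta n$ and variance $O(\eta n)$. By Chebyshev's inequality and the union bound, a.a.s.\ it is $(1+O(n^{-1/8}))\eta n$ in each of the $O(n^{1/4})$ slots. This proves Lemma~\ref{lem:basic}(a). Part (c) holds because $h_k<k$ and every degree is dominated by $k+\Po(h_k)$.

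Explore $H_k$ from a random vertex, revealing the history of a vertex when it is first reached. Suppose that boundedly many half-edges have been revealed, and take an unexplored one, at time $t$. Its partner is asymptotically uniform among the $(1+o(1))\eta n$ half-edges of the opposite kind in the appropriate adjacent slot. So with probability $1-o(1)$ it lies at a new vertex. Up to $o(1)$ in total variation, this vertex has an independent history biased by its number of such half-edges. That is, it has a history with a half-edge of the opposite kind at a uniform time $t'$ of that slot.

With probability $1-o(1)$, the times $t$ and $t'$ lie in the same phase. Since $|t-t'|\le2\eta$, the histories with a half-edge at $t$ and at $t'$ can then be coupled so that their other half-edges agree with probability $1-O(\eta)$. Balls in $T_k$ are almost surely finite, so Lemma~\ref{lem:local} follows.

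In particular, the expected number of vertices on cycles of length at most $g$ is $o(n)$. The degrees are uniformly integrable, and so Lemma~\ref{lem:basic}(b) holds.
\end{proof}

As a local limit of finite graphs, $T_k$ obeys the \textbf{mass transport principle}~\cite{AL}: for every non-negative measurable function $\phi$ of a tree with two marked vertices,
\[
\ex\sum_{v}\phi(T_k,o,v)=\ex\sum_{v}\phi(T_k,v,o).
\]
Consequently, a property that holds almost surely at the root holds almost surely at every vertex.

\subsection{Proof of Lemma~\ref{lem:cleanup}}\label{sec:cleanup}

We start by cutting the linear forest into short paths in a suitable way.

\begin{claim}\label{claim:prepare}
For every $\eps>0$ there is $\ell$ with the following property. For every fixed $g\ge\ell$, a.a.s.\ $H_k$ has a spanning subgraph $H$ of girth greater than $g$, and $H$ has a linear forest $F$, such that $W=W(F)$ satisfies:
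\begin{itemize}
\item[(a)] $|W|\le\eps n$, and all vertices outside $W$ have degree at least $k$ in $H$;
\item[(b)] every path of $F$ has at most $\ell$ edges;
\item[(c)] every edge of $H$, in either direction, is the first edge of an $F$-alternating path in $H$ that has at most $\ell$ edges and ends in $W$.
\end{itemize}
\end{claim}

\begin{proof}
Obtain $H$ by deleting the edges on cycles of length at most $g$. A.a.s.\ it still has a linear forest $F_0$ with $n-o(n)$ edges. Let $W_0$ consist of $W(F_0)$ and the vertices of degree less than $k$ in $H$, so $|W_0|=o(n)$.

A vertex outside $W_0$ meets both an edge in $F_0$ and an edge not in $F_0$. So every directed edge starts an $F_0$-alternating walk that either ends in $W_0$ within $\ell$ steps or has $\ell$ edges. By the girth condition, this walk is a path. Fix one such path for each directed edge. Let $\mathcal P$ consist of the fixed paths with $\ell$ edges, together with all paths with $\ell$ edges in $F_0$, each given a direction. Then $|\mathcal P|\le(2k+1)n$.

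A random vertex set of density $\eps/8$ misses the last $\ell$ vertices of a given member of $\mathcal P$ with probability $(1-\eps/8)^\ell$. Add one vertex for each path missed. For large $\ell$, this shows that some set $W_1$ of size at most $\eps n/4$ contains a non-initial vertex of every member of $\mathcal P$.

Delete from $F_0$ all edges meeting $W_0\cup W_1$ to get $F$. Then $|W|\le3|W_0\cup W_1|$, and (a) and (b) hold. For (c), stop each fixed path at its first non-initial vertex in $W$. No edge of $F_0$ at an interior vertex of the shortened path was deleted, so this path is $F$-alternating.
\end{proof}

The next claim is deterministic. Let $X,Y,Q$ be as in the definition of $s$-robustness. Let $S$ consist of $X$ and the ends of the pairs in $Y\cup Q$, so $|S|\le2s$.

\begin{claim}\label{claim:repair}
There are $R$ and $g$, depending only on $s$ and $\ell$, such that the following holds for $H$ and $F$ as in Claim~\ref{claim:prepare}. The graph $(H-X-Y)\cup Q$ has a linear forest $F'$ with $W(F')\subseteq W$ that contains $Q$ and every edge of $F$ at distance more than $R$ from $S$ in $H$.
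\end{claim}

\begin{proof}
Start with $K=S$. As long as two components of $H[K]$ are at distance at most $4\ell+4$, add to $K$ a shortest path between them. In the end $|K|\le2s(4\ell+4)$. Let $K^+$ be the set of vertices within distance $2\ell+1$ of $K$. If $g$ is large, then $H[K^+]$ is a forest, obtained from $H[K]$ by attaching pendant trees. We define $F'$ first at $K$ and then in these trees.

\medskip

\emph{Step 1: the edges meeting $K$.} Suppose that $Q$ consists of $c$ non-trivial paths. Let $X'$ consist of $X$ and the $|Q|-c$ interior vertices of these paths, and let $H'=H-X'-Y$. Every vertex of $H'$ outside $W$ has degree at least $k-(s-c)=2+c$ in $H'$.

Call such a vertex \textbf{tight} if either $c=0$ and its degree in $H'$ is 2, or $c=1$ and it is adjacent to both ends of $Q$. Each component of $H'[K\setminus X']$ has at most one tight vertex. For $c=1$ this holds because $H$ has no 4-cycle. For $c=0$, a tight vertex has lost $s\ge1$ edges, one to each element of $X\cup Y$. Two tight vertices in the same component would therefore close a cycle in $H[K]$.

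Root each component of $H'[K\setminus X']$, at its tight vertex if it has one. The \textbf{children} of a vertex of $K\setminus X'$ are all its neighbours in $H'$, inside or outside $K$, other than its parent. Begin with the edge set $Q$, and process the vertices of $K\setminus X'$ from the roots outwards. When $v$ is reached, it has at most two selected edges, one from $Q$ and one to its parent. Each child of $v$ has at most one selected edge, and this edge lies in $Q$. If $v\in W$, do nothing. Otherwise select edges to children until $v$ has degree 2, without closing a cycle. An edge parallel to a pair in $Q$ counts as closing a cycle.

This is always possible. At each choice at most one child is forbidden, namely the other end of the selected path containing $v$, and such a child is an end of a path of $Q$. Hence three children always suffice. Two children suffice unless both are ends of paths of $Q$. A root has at least $2+c$ children, and any other vertex has at least $1+c$. So only a tight vertex that is not a root could fail, and there is none.

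\medskip

\emph{Step 2: the other edges.} Keep the edges of $F$ that do not meet $K$. Consider each edge $vw$ of $H$ with $v\in K$ and $w\notin K$ whose status after Step~1 differs from its status in $F$. Take the alternating path starting with $vw$ from Claim~\ref{claim:prepare}(c), and switch the status of its remaining edges. These paths run in distinct pendant trees. Outside $K$, only their last vertices change degree. Each of them lies in $W$ and changes by one.

The resulting graph $F'$ has maximum degree at most 2, and all its vertices outside $W$ have degree 2. It differs from $F$ only within distance $\ell$ of $K$, so we may take $R=2s(4\ell+4)+\ell$.

It remains to exclude cycles. A cycle of $F'$ is not contained in $F$, so it comes within distance $\ell$ of $K$. It cannot leave $K^+$, since it would then contain a path of $F$ with more than $\ell$ edges. It cannot use the pendant trees either. So it lies inside $K$, which Step~1 rules out.
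\end{proof}

We now describe the structure that joins the paths. Let $F$ be a linear forest of a graph $H$, with $W(F)=\{w_1,\ldots,w_N\}$, and let $q,R\ge1$. A \textbf{$(q,R)$-connector} for $F$ has \textbf{blocks} $\mathcal B_1,\ldots,\mathcal B_N$, each consisting of $q$ edges of $F$ called \textbf{links}. All links are vertex-disjoint and avoid $W(F)$. Links in the same block are at distance more than $2R$ in $H$. Finally, \textbf{new edges}, not in $H$, join both ends of each link of $\mathcal B_i$ to $w_i$, to $w_{i+1}$, and to the ends of all other links of $\mathcal B_{i-1}\cup\mathcal B_i\cup\mathcal B_{i+1}$. Terms with an index outside $[N]$ are omitted.

\begin{claim}\label{claim:close}
Suppose that $F$ has a connector. Let $F'$ be a linear forest on a set $V'\subseteq[n]$ with $W(F')\subseteq W(F)$. Suppose that two links belonging to $F'$ are selected in every block. Then there is a cycle with vertex set $V'$ that contains all unselected edges of $F'$, and whose other edges are selected links or new edges meeting selected links.
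\end{claim}

\begin{proof}
Delete the selected links from $F'$. List the ends $x_1,\ldots,x_{2p}$ of the resulting paths in the order $w_1,\mathcal B_1,w_2,\mathcal B_2,\ldots$, writing an isolated vertex twice. Each block contributes four entries. Hence any two distinct vertices at most three places apart in the list are joined by an edge that we may use.

We join ends so that the free ones are always $x_i$ and $x_j,x_{j+1},\ldots,x_{2p}$, for some $i$ and some $j\in\{i+1,i+2\}$. Suppose that more than one path remains. If $x_i$ and $x_j$ lie on different paths, join them. Otherwise join $x_i$ to $x_{j+1}$. In both cases two paths merge, and the free ends keep the required form. When one path remains, join its two ends.
\end{proof}

Connectors are cheap, because many edges of $F$ can compete to become each link. Similar repeated trials with a growing number of candidates are used in~\cite{spanning,adaptive,matchings}. With Section~\ref{sec:packing} in mind, we allow several forests.

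\begin{claim}\label{claim:connector}
For every $q$ there are $\eps_0>0$ and $C$ such that the following holds for all fixed $r,R$ and $0<\eps\le\eps_0$. Let $H$ be a graph on $[n]$ of maximum degree at most $\ln n$, with linear forests $F_1,\ldots,F_r$ such that $\sum_i|W(F_i)|\le\eps n$. Then a.a.s.\ the player can build, in time $C\eps^{1/(24q)}$, $(q,R)$-connectors for all $F_i$ with pairwise disjoint sets of new edges.
\end{claim}

\begin{proof}
Each block has $q$ positions to be filled with links. Split all positions into $2q$ classes, according to the parity of the index of the block and the place in the block. No new edges are required inside a class. We fill one class at a time. The \textbf{targets} of a position are the at most $6q$ vertices, already determined, to which its link must be joined.

A class is filled in a sequence of trials. Suppose that $m\le\eps n$ of its positions are vacant. Give each of them $\lfloor n/(20m)\rfloor$ candidate edges from its own forest, at distance more than $2R$ from its targets. We require all candidates to be disjoint from each other, from all sets $W(F_i)$, and from all links chosen so far. A greedy choice works for small $\eps_0$: at any point at most $n/10+(2q+1)\eps n+o(n)$ vertices are excluded, while each forest has at least $(1-\eps)n$ edges.

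The trial lasts for time $(m/n)^{1/(24q)}$. Whenever an end of a candidate is presented, the player joins it to its next target. A candidate succeeds if both its ends are presented at least $6q$ times. This has probability at least $c(m/n)^{1/2}$ for some $c=c(q)>0$. If $\eps_0$ is small, each vacant position thus has a successful candidate with probability at least $3/4$, independently of the others. One such candidate becomes its link.

By Chernoff's bound, a.a.s.\ every trial with $m\ge\sqrt n$ at least halves $m$. These trials take total time at most $\sum_{j\ge0}(2^{-j}\eps)^{1/(24q)}$. Once $m<\sqrt n$, the expected number of vacant positions after $j$ more trials is at most $4^{-j}\sqrt n$. By Jensen's inequality, the expected remaining time is then $o(1)$.

The new edges are not in $H$, by the distance condition. Each of them meets a link of its own connector, and the vertices of that link appear in no other connector. So different connectors share no new edge.
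\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cleanup}]
Put $q=2s+2$ and fix $0<\eps\le\eps_0(q)$. Take $\ell$ from Claim~\ref{claim:prepare}, then $R$ and $g$ from Claim~\ref{claim:repair}, and then $H$ and $F$. The player builds a $(q,R)$-connector for $F$.

Given any $X,Y,Q$, take $F'$ from Claim~\ref{claim:repair}. Each vertex of $S$ is within distance $R$ of at most one link of a block. So we can select two links in each block at distance more than $R$ from $S$. They belong to $F'$ but not to $Q$, and no edge meeting them lies in $Y$. Claim~\ref{claim:close} gives the required Hamilton cycle.

The extra time is a.a.s.\ at most $C(q)\eps^{1/(24q)}$. Letting $\eps$ tend to 0 slowly finishes the proof.
\end{proof}

\subsection{Preparation for the Proof of Lemma~\ref{lem:forest}}\label{sec:preparation}

From now on $T=T_3$. This subsection specializes the arguments of~\cite{BLS,Lelarge,Salez} to our setting. We include the short proofs.

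For a finite non-negative vector $\mathbf y$, let $e_1=\sum_iy_i$ and $e_2=\sum_{i<j}y_iy_j$, and put
\[
\Psi(\mathbf y)=\frac{1+e_1}{1+e_1+e_2},\qquad D(\mathbf y)=\Psi(\mathbf y)+\frac1{1+e_1+e_2}.
\]
Differentiating and using $e_2\le e_1^2$, we see that $\Psi$ is non-increasing in each coordinate and that $\beta\Psi(\beta\mathbf y)$ is increasing in $\beta>0$. Hence $D$ is strictly decreasing in each coordinate. If $\mathbf y_{-i}$ denotes $\mathbf y$ without its $i$th coordinate, then
\begin{equation}\label{eq:sum}
\sum_i\frac{y_i\Psi(\mathbf y_{-i})}{1+y_i\Psi(\mathbf y_{-i})}=\frac{e_1+2e_2}{1+e_1+e_2}=2-D(\mathbf y).
\end{equation}

Let $\beta$ be a positive integer. For adjacent vertices $u,v$ of $T$, define
\[
M^{0}_{uv}=0,\qquad M^{i+1}_{uv}=\beta\,\Psi\big((M^i_{wu})_{w\sim u,\,w\ne v}\big).
\]
These numbers depend only on the component of $u$ in $T-uv$.

\begin{lemma}\label{lem:messages}
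Almost surely all limits $M_{uv}=\lim_iM^i_{uv}$ exist and are positive. As $\beta$ grows, $M_{uv}$ is non-decreasing and $M_{uv}/\beta$ is non-increasing. Moreover, if
\[
\xi_{uv}=\frac{M_{uv}M_{vu}}{\beta+M_{uv}M_{vu}}\qquad\text{and}\qquad D_v=D\big((M_{uv})_{u\sim v}\big),
\]
then $\sum_{u\sim v}\xi_{uv}=2-D_v$ for every $v$.
\end{lemma}

\begin{proof}
As $\Psi$ is non-increasing, the even iterates increase to a limit $M^->0$ and the odd iterates decrease to a limit $M^+\ge M^-$. The recursion maps each of these limits to the other. By~\eqref{eq:sum},
\[
2-D\big((M^\pm_{uo})_{u\sim o}\big)=\sum_{u\sim o}\frac{M^\pm_{uo}M^\mp_{ou}}{\beta+M^\pm_{uo}M^\mp_{ou}} .
\]
By mass transport, the right side has the same expectation for both signs. Since $D$ is strictly decreasing, almost surely $M^+=M^-$ on the edges directed to the root, and hence on all edges. The last assertion now follows from~\eqref{eq:sum}.

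The two monotonicity statements hold for each $M^i$ by a joint induction, because $M^{i+1}/\beta=\Psi(M^i)$ and $M^{i+1}=\beta\Psi(\beta\cdot M^i/\beta)$. They pass to the limit.
\end{proof}

We call $M_{uv}$ the \textbf{message} from $u$ to $v$, and we let $\beta\to\infty$. A message is \textbf{open} if it tends to infinity, and \textbf{closed} otherwise. It is \textbf{forcing} if $M_{uv}/\beta$ has a positive limit. Forcing messages are open.

Up to factors bounded independently of $\beta$, the message $M_{uv}$ equals $\beta$ divided by the second largest of the messages $M_{wu}$ with $w\ne v$. This gives two rules.
\begin{itemize}
\item[(R1)] $M_{uv}$ is forcing if and only if at most one $M_{wu}$ with $w\ne v$ is open.
\item[(R2)] $M_{uv}$ is closed if and only if at least two $M_{wu}$ with $w\ne v$ are forcing.
\end{itemize}
Let $d$ be the degree of the root. Let $m$ and $f$ be the numbers of open and of forcing messages that it receives, and put
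\[
\pi_0=\pr(m=0),\qquad\pi_1=\pr(m=1),\qquad\rho=\pr(f\ge3).
\]

\begin{lemma}\label{lem:formula}
We have
\begin{align}
\ex[f;f\ge3]&=\ex[d-m;m\le1],\label{eq:balance}\\
\lim_{\beta\to\infty}\ex D_o&=2\pi_0+\pi_1-2\rho.\label{eq:deficiency}
\end{align}
\end{lemma}

\begin{proof}
Call a directed edge $uv$ \textbf{critical} if $M_{uv}$ is forcing and $M_{vu}$ is closed. By (R1), critical edges leave the root only if $m\le1$, and then they are the $d-m$ edges along which it receives a closed message. By (R2), critical edges enter the root only if $f\ge3$, and then they are the $f$ edges along which it receives a forcing message. Mass transport gives~\eqref{eq:balance}.

Let $\xi^{\rm out}$ and $\xi^{\rm in}$ be the sums of $\xi$ over the critical edges leaving and entering the root. If $m\ge2$, then $D_o\to0$. If $m\le1$, then the root sends only forcing messages, so $\xi_{uo}\to1$ whenever $M_{uo}$ is open. In both cases
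\[
D_o+\xi^{\rm out}\to(2-m)_+ .
\]
If $f\ge3$, then the root sends only closed messages, so $\xi_{uo}\to0$ whenever $M_{uo}$ is not forcing. Since also $D_o\to0$ in this case, we have $\xi^{\rm in}\to2\cdot\mathbf 1_{f\ge3}$. By mass transport $\ex\xi^{\rm out}=\ex\xi^{\rm in}$, and bounded convergence gives~\eqref{eq:deficiency}.
\end{proof}

\subsection{Two Inequalities}\label{sec:inequalities}

We want to show that the right side of~\eqref{eq:deficiency} is not positive. In view of~\eqref{eq:balance}, this amounts to showing that $f$ does not exceed 3 by much, and that $m=0$ is not too likely compared with $m=1$.

Write $h=h_3$. Call a half-edge open, closed or forcing according to the message received along it. Given the history of a vertex, the states of its half-edges leading to children are independent. The law of each state depends only on the kind and the time of the half-edge. Let $a(t)$ and $b(t)$ be the probabilities that a square at time $t$ is forcing and open, respectively. Let $a^\circ(t)$ and $b^\circ(t)$ be the same probabilities for a circle. Put
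\[
A(t)=\int_t^ha,\qquad B(t)=\int_t^hb,\qquad A=A(0),\qquad B=B(0).
\]
Then $a\le b$, $a^\circ\le b^\circ$ and $A\le B$. The forcing squares form a Poisson process of intensity $a$, and the open squares form one of intensity $b$.

It is convenient to give a state to every deadline, as if it were a circle. This state is ignored if the deadline produces no circle. Let $\chi_j=\ex\,b^\circ(\sigma_j)$ be the probability that $\sigma_j$ is open. Let $\mathcal D$ be the event that $\deg(h_2)=2$. Let $\nu$ be the conditional probability, given $\mathcal D$, that the first two half-edges are both forcing.

The next claim collects the consequences of (R1) that we need. Statements about $a$ and $a^\circ$ hold for almost every $t$.

\begin{claim}\label{claim:apriori}
The following hold.
\begin{itemize}
\item[(a)] $a^\circ(t)\le e^{-A}(1+A)$.
\item[(b)] $A(t)\le\lambda(t):=1+\frac2e(h-t-1.125)$. Here $\lambda(0)<1.447$ and $\lambda(h_1)<0.937$.
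\item[(c)] $a(t)\le1-\nu$ for $t$ in phase $3$.
\item[(d)] $\chi_2\ge e^{-B}(1-\chi_1)$.
\end{itemize}
\end{claim}

\begin{proof}
By (R1), a child that sends a forcing message to its parent has at most one forcing half-edge among its other half-edges.

\emph{Part (a)}: The child behind a circle has a history with a square at $t$. Among its other squares, $\Po(A)$ are forcing.

\emph{Part (b)}: The child behind a square has a history with a circle at $t$. Among its squares after $t$, $\Po(A(t))$ are forcing. Hence $a(t)\le e^{-A(t)}(1+A(t))$. Integrating, we get
\[
\int_0^{A(t)}\frac{e^z}{1+z}\,dz\le h-t .
\]
The left side is a convex function of $A(t)$. At 1 it has value $1.1253\ldots$ and slope $e/2$, and the tangent there gives the bound.

\emph{Part (c)}: If the child has a circle in phase 3, then its history up to time $h_2$ is an ordinary history conditioned on $\mathcal D$.

\emph{Part (d)}: A child with a square at a time $t$ in phase 2 cannot have circles at both $\sigma_2$ and $\sigma_3$. With probability $e^{-B}(1-\chi_1)$, all its other squares and its first deadline are closed. It then sends a forcing message, by (R1). So $b^\circ(t)\ge a^\circ(t)\ge e^{-B}(1-\chi_1)$ in phase 2.
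\end{proof}

By (b), we may define a number $x$ according to the value of $A$ as follows:
\[
\begin{array}{c|ccccc}
A&[0,0.4]&(0.4,0.63]&(0.63,0.76]&(0.76,1.05]&(1.05,1.447]\\ \hline
x&A&0.4&0.45&0.47&0.52
\end{array}
\]

\begin{lemma}\label{lem:over}
$\ex(f-3)_+\le x\rho$.
\end{lemma}

\begin{proof}
Every half-edge after the third is a square. By the Mecke formula,
\[
\ex(f-3)_+=\int_0^ha(t)\,\pr(\text{at least three forcing half-edges before }t)\,dt\le A\rho .
\]
So we may assume that $A>0.4$, and hence $x\ge0.4$. Put $\varphi(j)=(j-3-x)\mathbf 1_{j\ge3}$. We must show that $\ex\varphi(f)\le0$.

First count only the forcing squares. We have $\ex\varphi(\Po(A))=-e^{-A}(1+A)\Delta(A)$, where
\[
\Delta(A)=\frac{(3+x-A)e^A-(3+x)-(2+x)A-(1+x)A^2/2}{1+A}.
\]
Now add the forcing circles to the count, in order of time. Suppose that such a circle, at time $t$, is preceded by $2-i$ forcing half-edges, where $i\in\{0,1,2\}$. It is followed by $\Po(A(t))$ forcing squares. Since $\varphi(j+1)-\varphi(j)=\mathbf 1_{j\ge3}-x\mathbf 1_{j=2}$, it changes $\varphi$ by $\gamma_i(A(t))$ in expectation, where
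\[
\gamma_i(\lambda)=\pr(\Po(\lambda)>i)-x\,\pr(\Po(\lambda)=i).
\]
In phase 1 we have $i=2$, and in phase 2 we have $i\ge1$. In phase 3 we have $i=0$ with probability $\nu$.

The ratio $\pr(\Po(\lambda)>i)/\pr(\Po(\lambda)=i)$ increases with $\lambda$. Thus a $\gamma_i$ that is negative at some point is non-positive to the left of it. Also, $(\gamma_i)_+$ is non-decreasing on $[0,i]$ for $i=1,2$. Direct evaluation gives $\gamma_1(\lambda_1)<0$ and $\gamma_2(\lambda_2)<0$ for the numbers $\lambda_1,\lambda_2$ in Table~\ref{table}. In each row, $A(t)\le\min\{A,0.937\}\le\lambda_2$ in phase 2, and $A(t)\le L_3<\lambda_1\le\lambda_2$ in phase 3. Circles have intensity 1, so Claim~\ref{claim:apriori}(a) yields
\begin{equation}\label{eq:phi}
\ex\varphi(f)\le e^{-A}(1+A)\big(I_1+I_2+I_3-\Delta(A)\big),
\end{equation}
where
\[
I_1=\int_0^{h_1}\gamma_2(A(t))_+\,dt,\qquad I_2=\int_{h_1}^{h_2}\gamma_1(A(t))_+\,dt,\qquad I_3=\nu\int_{h_2}^{h}\gamma_0(A(t))_+\,dt .
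\]

\begin{table}[ht]
\[
\begin{array}{c|c|cc|c|cc}
A&x&\lambda_1&\lambda_2&I_1+I_2+I_3\le&\Delta(\text{left end})\ge&\Delta(\text{right end})\ge\\ \hline
(0.4,0.63]&0.40&0.63&0.63&0.0013&0.0024&0.0068\\
(0.63,0.76]&0.45&0.70&1.00&0.0068&0.0083&0.0120\\
(0.76,1.05]&0.47&0.72&1.05&0.0115&0.0130&0.0203\\
(1.05,1.447]&0.52&0.78&1.14&0.0173&0.0265&0.0217
\end{array}
\]
\caption{The four ranges of $A$ in the proof of Lemma~\ref{lem:over}.}\label{table}
\end{table}

We now verify the fifth column of the table. We have
\[
\gamma_0(\lambda)=1-(1+x)e^{-\lambda}\le\lambda-\ln(1+x)\le\lambda-0.336 .
\]
By Claim~\ref{claim:apriori}(c), $A(h-z)\le(1-\nu)z$ for $0\le z\le L_3$, and $L_3<0.512$. So $I_3=0$ if $\nu\ge0.344$. Otherwise
\[
I_3\le\frac{\nu(0.176-0.512\nu)_+^2}{2(1-\nu)}\le\frac{4\cdot0.176^3}{27\cdot0.512}\cdot\frac1{1.312}<0.0013 .
\]
Next, $I_1=0$ in the first three rows, where $A\le\lambda_2$. Likewise $I_2=0$ in the first row. In the remaining cases, Claim~\ref{claim:apriori}(b) gives
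\[
I_2\le\frac e2\int_{\lambda_1}^{0.937}\gamma_1(\min\{A,\lambda\})_+\,d\lambda,\qquad
I_1\le\frac e2\int_{\lambda_2}^{1.447}\gamma_2(\lambda)_+\,d\lambda .
\]
The function $\gamma_1$ is convex on $[0,1]$ and $\gamma_2$ is convex on $[1,1.5]$, because
\[
e^\lambda\gamma_1''(\lambda)=1+2x-(1+x)\lambda,\qquad e^\lambda\gamma_2''(\lambda)=-x+(1+2x)\lambda-(1+x)\lambda^2/2 .
\]
Bounding the integral by a rectangle in the second row and by triangles in the last two, we get
\begin{align*}
x=0.45:&\quad I_2\le\tfrac e2\cdot0.237\cdot\gamma_1(0.76)\le\tfrac e2\cdot0.237\cdot0.017<0.0055,\\
x=0.47:&\quad I_2\le\tfrac e4\cdot0.217\cdot\gamma_1(0.937)\le\tfrac e4\cdot0.217\cdot0.069<0.0102,\\
x=0.52:&\quad I_2\le\tfrac e4\cdot0.157\cdot\gamma_1(0.937)\le\tfrac e4\cdot0.157\cdot0.051<0.0055,\\
&\quad I_1\le\tfrac e4\cdot0.307\cdot\gamma_2(1.447)\le\tfrac e4\cdot0.307\cdot0.050<0.0105 .
\end{align*}
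This gives the fifth column.

Finally, for $\theta>0$ the inequality $\Delta(A)\ge\theta$ is equivalent to
\[
\frac x6-\sum_{j\ge4}\frac{(j-3-x)A^{j-3}}{j!}-\theta\,\frac{1+A}{A^3}\ge0 .
\]
The left side is concave in $A$, so it is enough to check the two ends of each range. The last two columns of the table do this. Hence the right side of~\eqref{eq:phi} is negative.
\end{proof}

\begin{lemma}\label{lem:under}
$\frac{1-x}2\,\pi_1+\ex[d-3;m\le1]\ge x\pi_0$.
\end{lemma}

\begin{proof}
Put $\omega=(1-x)/2\ge0.24$, and let $J$ be the left side minus the right side. Let $h-Z$ be the time of the third half-edge of the root. Let $\mathcal C$ be the event that $m=1$ and the open half-edge is a circle.

We apply the Mecke formula twice to histories with $m=0$. By Observation~\ref{obs}(c), adding an open square to such a history leaves all other half-edges closed. Adding any square after time $h-Z$ leaves the other half-edges unchanged and keeps $m\le1$. Since $d-3$ counts the squares after the third half-edge, we get
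\[
\pi_1\ge B\pi_0+\pr(\mathcal C),\qquad\ex[d-3;m\le1]\ge\ex[Z;m=0].
\]
Therefore
\[
J\ge\ex[\omega B+Z-x;\,m=0]+\omega\pr(\mathcal C).
\]
Outside $\mathcal D$ we have $Z\ge L_3>0.51$. Then $\omega B+Z-x\ge0$, because either $x\le0.47$, or $x=0.52$ and $B>1$. So we may keep only the contribution of $\mathcal D$.

Given $\mathcal D$, phase 3 is independent of the earlier phases. Let $P_0$ be the probability that $\mathcal D$ holds and the first two half-edges are closed. Let $P_1$ be the probability that $\mathcal D$ holds, one of the first two half-edges is an open circle, and the other is closed. Let $\mathcal E_0$ be the event that phase 3 has no open half-edge. Let $\mathcal E_1$ be the event that it has exactly one, and that this is a circle. Then
\begin{equation}\label{eq:J}
J\ge P_0\,\Gamma+\pr(\mathcal E_0\mid\mathcal D)\Big(P_0(\omega B+0.23-x)+\omega P_1\Big),
\end{equation}
where $\Gamma=\ex[(Z-0.23)\mathbf 1_{\mathcal E_0}+\omega\mathbf 1_{\mathcal E_1}\mid\mathcal D]$. We show that both terms of~\eqref{eq:J} are non-negative.

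\medskip

\emph{The third phase.} Write $t=h-z$. By Observation~\ref{obs}(b),
\[
y_3\Gamma=\int_0^{L_3}e^{-B(t)}\Big[(z-0.23)\big(1-b^\circ(t)+(e^z-1)(1-b(t))\big)+\omega b^\circ(t)\Big]dz .
\]
Let $\psi(z)=\min\{z-0.23,\,0.24\}$ and $\Phi(z)=(e^z-1)e^{-B(h-z)}$. Then
\[
\Phi'(z)=e^{-B(t)}\big(1+(e^z-1)(1-b(t))\big),\qquad\text{and so}\qquad y_3\Gamma\ge\int_0^{L_3}\psi\,d\Phi .
\]
The ratio $\Phi(z)/(1-e^{-z})=e^{z-B(h-z)}$ is non-decreasing. After normalization, the measure $d\Phi$ on $[0,L_3]$ therefore stochastically dominates the measure $e^{-z}dz$. The function $\psi$ is non-decreasing, and
\[
\int_0^{L_3}\psi(z)e^{-z}dz\ge0.77-(L_3+0.77)e^{-L_3}-\frac{(L_3-0.47)^2}2>0.0016-0.0009>0 .
\]
Hence $\Gamma\ge0$.

\medskip

\emph{The first two phases.} Let $c=\min\{e^{-B},0.4\}$. We claim that $P_1\ge cP_0/2$.

For $j=1,2$, let $e^{-L_j}U_j$ be the probability, given $\deg(h_{j-1})=j-1$, that phase $j$ has exactly one half-edge and that it is closed. The corresponding probability for a single open circle is $e^{-L_j}\chi_j$. By Observation~\ref{obs}(b),
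\[
1-\chi_j\le U_j\le\frac{L_j}{1-e^{-L_j}},
\]
so $U_1<1.39$ and $U_2<1.29$. If phase 1 has two half-edges, then the second is a square. By the Mecke formula, it has exactly two, both closed, with probability at most $L_1e^{-L_1}U_1$. It follows that
\[
e^{h_2}P_0\le U_1(U_2+L_1)\le2U_1,\qquad e^{h_2}P_1\ge\chi_1U_2+\chi_2U_1 .
\]
If $\chi_2\ge c$, then $e^{h_2}P_1\ge cU_1$. Otherwise $U_2\ge0.6\ge cU_1$, and Claim~\ref{claim:apriori}(d) gives
\[
e^{h_2}P_1\ge\chi_1cU_1+c(1-\chi_1)U_1=cU_1 .
\]
This proves that $P_1\ge cP_0/2$.

Put $\kappa=B+c/2$. The second term of~\eqref{eq:J} is now non-negative provided that $\omega\kappa+0.23\ge x$, that is,
\begin{equation}\label{eq:kappa}
x\le\frac{\kappa+0.46}{\kappa+2}.
\end{equation}
The right side increases with $\kappa$, and $\kappa$ increases with $B$, which is at least $A$. If $A\le0.4$, then $\kappa\ge A+0.2$, and~\eqref{eq:kappa} follows from $A^2+1.2A\le0.64$. In the other four ranges, $\kappa$ is at least $0.6$, $0.83$, $0.96$ and $1.22$, respectively. The right side of~\eqref{eq:kappa} then exceeds $0.407$, $0.455$, $0.479$ and $0.521$. Thus~\eqref{eq:kappa} always holds, and $J\ge0$.
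\end{proof}

\subsection{Proof of Lemma~\ref{lem:forest}}\label{sec:forest}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
By Lemma~\ref{lem:over}, identity~\eqref{eq:balance} and Lemma~\ref{lem:under},
\[
(3+x)\rho\ge\ex[f;f\ge3]=3\pi_0+2\pi_1+\ex[d-3;m\le1]\ge(3+x)\Big(\pi_0+\frac{\pi_1}2\Big).
\]
So~\eqref{eq:deficiency} shows that $\ex D_o\to0$ as $\beta\to\infty$.

Fix $\eps>0$ and take $\beta$ with $\ex D_o<\eps$. Define $\xi^i$ like $\xi$, but from the iterates $M^i$. By Lemma~\ref{lem:messages} and dominated convergence, $\ex|2-\sum_{u\sim o}\xi^i_{uo}|<2\eps$ for some $i$. The weight $\xi^i$ of an edge is determined by a ball of bounded radius, so we can compute it by the same rule in the simple graph underlying $H_3$. By Lemma~\ref{lem:local} and the uniform integrability of the degrees, for large $n$ we have
\[
\ex\sum_{v\in[n]}\Big|2-\sum_{u\sim v}\xi^i_{uv}\Big|\le3\eps n .
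\]

Consider the polytope of edge weightings with values in $[0,1]$ and total weight at most 2 at each vertex. Lowering the weights $\xi^i$ at overloaded vertices gives a point of this polytope with expected total weight at least $n-5\eps n$. No point has total weight more than $n$, and $\eps$ is arbitrary. So a.a.s.\ the maximum total weight is $n-o(n)$.

Take an extreme point attaining this maximum. The incidence vectors of the edges of non-integral weight are linearly independent, so each component formed by these edges has at most one cycle. These cycles are vertex-disjoint, so there are $o(n)$ of them. Set the weight of one edge on each to zero. The edges of non-integral weight now form a forest. Its incidence matrix is totally unimodular, so their weights can be made integral without loss.

We have found a subgraph of $H_3$ with maximum degree at most 2 and $n-o(n)$ edges. It has $o(n)$ cycles, and deleting an edge from each leaves the required linear forest.
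\end{proof}

\section{Edge-disjoint Hamilton Cycles}\label{sec:packing}

A graph with $r$ edge-disjoint Hamilton cycles has minimum degree at least $2r$, so $\tau_{{\tt HAM}_r}\ge h_{2r}$. We first find the asymptotics of $h_k$, and then show that this bound is tight in the limit. Let $X_k=\deg(h_k)-k$ in the history of one vertex.

\begin{claim}\label{claim:quarter}
We have $\sup_k\ex X_k^2<\infty$, and $h_k-k/2\to1/4$ as $k\to\infty$.
\end{claim}

\begin{proof}
Let $S$ be a $\Po(L_k)$ variable. Given $X_{k-1}=i\ge1$, the variable $X_k$ is distributed as $i-1+S$. Given $X_{k-1}=0$, it is distributed as $S-1$ conditioned on $S\ge1$, by Observation~\ref{obs}(b), and it is dominated by $S$. Since $L_k\le\ln2$,
\[
\ex(3/2)^{X_k}\le\tfrac{2\sqrt2}3\,\ex(3/2)^{X_{k-1}}+\sqrt2 .
\]
So these exponential moments are bounded, which gives the first assertion.

Put $\mu_k=\ex X_k$. By Observation~\ref{obs}(a), $\mu_k=2h_k-k$. Using $\pr(X_{k-1}=0)=e^{L_k}-1$ in the transition rule above, we get
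\begin{equation}\label{eq:second}
\ex X_k^2-\ex X_{k-1}^2=2(L_k-1)\mu_{k-1}+2\,\ex(S-1)^2-1=2(L_k-1)\mu_{k-1}+2L_k^2-2L_k+1 .
\end{equation}

Next we show that $L_k\ge1/2$ for all $k$. The function $N_i(t)=\ex(i-\deg(t))_+$ is positive exactly for $t<h_i$, and for $i\ge1$ it satisfies
\[
N_i'=-(N_i-N_{i-1})-\mathbf 1_{t<h_i}.
\]
We prove by induction on $i$ that $\delta_i(t)=N_{i+1}(t+1/2)-N_i(t)$ is non-negative. This is clear if $i=0$ or $t\ge h_i$. Since $\ex\deg(1/2)=1$, we have $\delta_i(0)\ge0$. For $t<h_i$ we have $\delta_i'\ge-\delta_i+\delta_{i-1}\ge-\delta_i$, which completes the induction. Thus $h_{i+1}\ge h_i+1/2$ for $i\ge1$, and also $L_1=\ln2>1/2$.

It follows that the bounded sequence $\mu_k$ is non-decreasing. So it has a limit $\mu$, and $L_k\to1/2$. The right side of~\eqref{eq:second} tends to $1/2-\mu$. As $\ex X_k^2$ is bounded, $\mu=1/2$.
\end{proof}

\begin{claim}\label{claim:forests}
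There is an absolute constant $C'$ such that the following holds for every sufficiently large fixed $r$. A.a.s.\ the simple graph underlying $H_{2r}$ has edge-disjoint linear forests $F_1,\ldots,F_r$ with $\sum_i|W(F_i)|\le C'r^{-1/8}n$.
\end{claim}

\begin{proof}
Let $k=2r$ and $\alpha=k^{-1/4}$. We first show that a.a.s.\ every set $S$ of $\lceil\alpha n\rceil$ vertices spans an edge or a loop of $H_k$.

Since $h_k<0.7k$, the probability that $S$ receives more than $0.8k|S|$ squares is at most $e^{-ck|S|}$, for an absolute constant $c>0$. For large $k$ this is $o(2^{-n})$. So, by Lemma~\ref{lem:basic}(a), a.a.s.\ every such $S$ has at least $0.1k|S|$ paired circles. In our strategy the next circle is fixed before the next square is revealed. Hence the probability that $S$ has this many paired circles, all paired with squares outside $S$, is at most
\[
(1-\alpha)^{0.1k|S|}\le e^{-0.1\sqrt k\,n}=o(2^{-n}).
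\]
The union bound proves the assertion.

Let $H$ be the underlying simple graph. By Lemma~\ref{lem:basic}, a.a.s.\ all but $o(n)$ of its vertices have degree at least $k$, and its independent sets have size at most $2\alpha n$. Repeatedly delete an edge whose ends both have degree more than $k$. When this is no longer possible, the vertices of degree more than $k$ form an independent set. By the Cauchy--Schwarz inequality, the law of large numbers and Claim~\ref{claim:quarter}, their degrees a.a.s.\ exceed $k$ by $O(\sqrt\alpha\,n)$ in total, with an absolute implied constant. Deleting that many further edges leaves a graph with maximum degree at most $2r$ and $rn-O(\sqrt\alpha\,n)$ edges.

This graph is contained in some $2r$-regular graph. By Petersen's 2-factor theorem, it therefore splits into $r$ subgraphs of maximum degree at most 2. Each has $o(n)$ cycles, and we delete one edge from every cycle to obtain $F_1,\ldots,F_r$. Then
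\[
\sum_i|W(F_i)|\le\sum_i\big(2n-2|E(F_i)|\big)=O(\sqrt\alpha\,n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $r$ be large. The player builds $H_{2r}$ and takes the forests from Claim~\ref{claim:forests}. Using Claim~\ref{claim:connector}, she then builds $(2,1)$-connectors for all of them. This takes time $O(r^{-1/384})$, with an absolute implied constant.

Apply Claim~\ref{claim:close} with $F'=F=F_i$ for each $i$. The $i$th Hamilton cycle uses only edges of $F_i$ and new edges of its own connector, so the $r$ cycles are edge-disjoint. Hence
\[
h_{2r}\le\tau_{{\tt HAM}_r}\le h_{2r}+O(r^{-1/384}),
\]
and Claim~\ref{claim:quarter} finishes the proof.
\end{proof}

\end{document}
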